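\documentclass[prd,twocolumn,aps]{revtex4-1}
\usepackage{amssymb,amsmath,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Fermion loops remove the critical Yukawa coupling for\\
heavy quark condensation by Higgs exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that the exchange of a massless Higgs doublet between heavy quarks produces an electroweak condensate above a critical Yukawa coupling. This critical value and its later refinements come from Schwinger-Dyson equations in which the quark loop does not screen the exchanged scalar. We include that loop self-consistently and prove that the critical coupling disappears. For three colors and non-tachyonic scalars, the nonlinear equations have no symmetry-breaking solution at vanishing Higgs expectation value $v$. This holds for every Yukawa coupling, every wave function renormalization, and every size and shape of the cutoff. For $v\neq0$ the condensate obeys a bound linear in $v$. The proof rests on a Hardy-type inequality valid for arbitrary dressed propagators. It also covers factorized vertex corrections and the Goldstone-exchange bootstrap, and it gives conditional results for a heavy lepton doublet.
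\end{abstract}

\maketitle

\section{Introduction}

The Standard Model accommodates electroweak symmetry breaking through the sign of a mass parameter, which it does not explain. A dynamical explanation that needs no new gauge force would be very economical. Hung and Xiong \cite{HX} proposed one, and it is the central result of the review \cite{Hung}. A heavy fourth generation exchanges a massless Higgs doublet. In the ladder approximation, the Schwinger-Dyson (SD) equation then has a symmetry-breaking solution for $\alpha=g^2/4\pi>\pi/2$, and the resulting condensate induces the vacuum expectation value (VEV) of the doublet. The minimal four-generation model is excluded by Higgs data \cite{Eberhardt}. Whether scalar exchange can drive condensation at all is a separate question, and it concerns any model with strongly coupled chiral fermions.

The most complete treatment of this gap equation that we know is by Mimura, Hou and Kohyama \cite{MHK}. They corrected a relative sign and included the fermion wave function renormalization. They found numerically a critical value $g\simeq46$ for a massless doublet, and $g\simeq12$ for the ``bootstrap'' of Ref.~\cite{Hou}, in which only Goldstone bosons are exchanged. They warned that quark loops would affect a light doublet, but kept free scalar propagators. Bashir and Diaz-Cruz \cite{BDC} found a critical coupling in a quenched Yukawa model with a dressed vertex. Brauner and Ho\v{s}ek \cite{BH} solved coupled fermion and scalar equations and found one as well. They kept only the symmetry-breaking self-energies, an approach later applied to the electroweak theory \cite{BBS}. In all of these works a sufficiently large coupling generates a mass.

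The effect left out is screening. A larger Yukawa coupling strengthens the vertices, but it also increases the fermion loop in the inverse scalar propagator. The general idea is familiar. It leads to a critical number of flavors in three-dimensional QED \cite{ANW}, and it makes meson exchange a $1/N_c$ effect in the Nambu--Jona-Lasinio model, where self-consistent equations have been studied numerically \cite{MBW}. Power counting cannot decide what happens for three colors, however. Nor can it exclude a solution whose propagators are far from the free ones, because the loop is built from the unknown solution itself.

This article decides the question within the self-consistent one-loop equations. We first write these equations and show that they admit no quark condensate at zero VEV, at any coupling. We then prove the inequality on which this rests, discuss the running coupling and vertex corrections, and finally turn to the leptons and the scalar spectrum.

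\section{Condensates of heavy quarks beyond the ladder approximation}

\subsection{The coupled Schwinger-Dyson equations}

As in Refs.~\cite{HX,Hung}, we neglect gauge interactions and give $t'$ and $b'$ a common Yukawa coupling $g$. With $Q=(t',b')$ and $h=g/\sqrt2$, the Euclidean interaction is
\be
\mathcal L_Y=h\,\bar Q\,(\sigma+i\gamma_5\,\vec\tau\cdot\vec\pi)\,Q .
\ee
There are $n_\pi=3$ pseudoscalars and, counting color, $n_f=6$ Dirac fermions. We keep $n_\pi\ge1$ and $n_f$ general. The VEV $v=\langle\sigma\rangle$ is treated as a free parameter. The mechanism of Ref.~\cite{HX} requires a condensate that is already present at $v=0$.

The bare fermion propagator is regulated as $\chi(p^2)/i\slashed p$, with an arbitrary function $\chi\geq0$. A sharp cutoff is a special case. The full propagator is
\be
S(p)=\frac1{iA\slashed p+B}=-i\slashed V(p)+U(p),
\ee
where $A$ and $B$ are real functions of $p^2$. We collect its components into a five-vector $\Psi=(V_\mu,U)$, so that
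\be\label{psi}
|\Psi|^2=\frac1{p^2A^2+B^2},\qquad U=B\,|\Psi|^2 .
\ee
Where $\chi$ vanishes, $\Psi=0$.

We use bare vertices and full propagators in all one-loop self-energies. This is the two-loop truncation of the effective action of Ref.~\cite{CJT}. For vertices $\Gamma_a$, the fermion self-energy is $-\sum_a\int D_a\Gamma_aS\Gamma_a$ and the scalar self-energy is $\int{\rm tr}\,[\Gamma_aS\Gamma_aS]$. Using $i\gamma_5S\,i\gamma_5=-(i\slashed V+U)$ and writing $\int_q=\int d^4q/(2\pi)^4$, one finds
\begin{align}
p_\mu A&=\frac{p_\mu}{\chi}+h^2\!\int_q(n_\pi D_\pi+D_\sigma)(p-q)\,V_\mu(q),\label{Aeq}\\
B&=hv+h^2\!\int_q(n_\pi D_\pi-D_\sigma)(p-q)\,U(q),\label{Beq}\\
D^{-1}_{\sigma,\pi}&=k^2+m_{\sigma,\pi}^2-4n_fh^2\!\int_q\,(V\!\cdot\! V'\mp UU').\label{Deq}
\end{align}
A prime denotes the argument $q+k$, and the upper sign belongs to $\sigma$. The constants $m_a^2$ contain the bare mass and any Hartree term from a quartic coupling. Without a quartic coupling, $m_\sigma=m_\pi$.

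For $A=1$, $D_a=1/k^2$ and $v=0$, Eq.~(\ref{Beq}) is the ladder equation of Ref.~\cite{Hung}, but with coefficient $g^2$ in place of $2g^2$. The difference is the sign of the $\sigma$ term, on which we agree with Ref.~\cite{MHK}. A chirality flip inside the loop requires the contraction $\langle\phi^0\phi^0\rangle$ of the neutral field, which is proportional to $D_\sigma-D_\pi$.

Completing the square in Eq.~(\ref{Deq}) gives
\begin{align}
D^{-1}_{\sigma,\pi}(k)&=K_{\sigma,\pi}(k)+2n_fh^2\,W_\pm(k),\label{square}\\
W_\pm(k)&=\int_q\big[\,|V'-V|^2+(U'\pm U)^2\big],\\
K_a(k)&=k^2+m_a^2-4n_fh^2\int_q|\Psi|^2 .\label{Ka}
\end{align}
Any further degenerate doublet, such as the leptons, adds its own constant to Eq.~(\ref{Ka}) and its own non-negative $W_\pm$ term to Eq.~(\ref{square}).

We make three assumptions about a solution.
\begin{enumerate}
\item[1)] The cutoff makes $\int_q|\Psi|^2$ and $\int_qB^2|\Psi|^2$ finite.
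\item[2)] The pseudoscalars are not tachyonic: $D_\pi^{-1}(0)\ge0$. Since $W_-(0)=0$, this means $K_\pi\ge0$. Equality at $k=0$ describes a massless doublet or Goldstone bosons.
\item[3)] Either (a) $m_\sigma^2\ge m_\pi^2$, so that $K_\sigma\geq0$, or (b) $B$ does not change sign and $D_\sigma\ge0$. A decoupled Higgs boson, $D_\sigma=0$, is allowed in both cases.
\end{enumerate}
We do not assume that $B$ is small, or that $A$ and $B$ are monotonic.

\subsection{Absence of a critical coupling}

The argument has two steps. We first turn Eq.~(\ref{Beq}) into an integral identity in which $h$ cancels against the screening. We then bound the remaining integral for every possible propagator, using the following inequalities.

Let $\Psi=(\hat q f,U)\neq0$ be square integrable on $\mathbb R^4$, with $f$ and $U$ real functions of $q^2$ and $U\ge0$. For a function $u(q^2)\ge0$ that vanishes wherever $\Psi$ does, define
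\begin{gather}
W(k)=\int_q|\Psi(q+k)-\Psi(q)|^2,\\
I[u]=\int_p\!\int_q\frac{u(p)\,u(q)}{W(p-q)},\qquad
E[u]=\int_q\frac{u^2}{|\Psi|^2}.
\end{gather}
We prove in the next subsection that
\be\label{main}
I[U]\le\frac{18}{5}\,E[U].
\ee
If $U=0$, then for every such $u$
\be\label{lin}
I[u]\le\frac{31}{10}\,E[u].
\ee
If $U=0$, $\Psi$ vanishes for $q^2>\Lambda^2$, and $q^2|\Psi|^2$ is non-decreasing below $\Lambda^2$, then
\be\label{mono}
I[u]\le\frac85\,E[u].
\ee

To apply Eq.~(\ref{main}) to a solution of the SD equations, form $W$, $I$ and $E$ from $(V,|U|)$. By Eq.~(\ref{psi}),
\be
E\equiv E[|U|]=\int_qBU=\int_qB^2|\Psi|^2 .
\ee
Because $|U'\pm U|\ge\big||U'|-|U|\big|$, both $W_+$ and $W_-$ are at least $W$. Assumption 2) therefore gives
\be\label{screen}
0\le h^2D_\pi(k)\le\frac1{2n_fW(k)} .
\ee
In case 3a) the same bound holds for $D_\sigma$, so $h^2|n_\pi D_\pi-D_\sigma|\le n_\pi/(2n_fW)$. In case 3b), $U(p)U(q)\geq0$ and the $\sigma$ term can be dropped from an upper bound. In either case, multiplying Eq.~(\ref{Beq}) by $U(p)$ and integrating gives
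\begin{align}
E&\le h|v|\int_q|U|+\frac{n_\pi}{2n_f}\,I[|U|]\nonumber\\
&\le h|v|\int_q|U|+\varrho E,
\qquad \varrho=\frac{9\,n_\pi}{5\,n_f}.\label{rho}
\end{align}
For the quark doublet, $\varrho=9/10$.

Whenever $\varrho<1$, we obtain
\be\label{result1}
\int_q|B|\,|U|\le\frac{h|v|}{1-\varrho}\int_q|U| .
\ee
The Cauchy-Schwarz inequality gives $(\int_q|U|)^2\le E\int_q|\Psi|^2$, and hence $\int_q|U|\le h|v|(1-\varrho)^{-1}\int_q|\Psi|^2$. Assumption 2) gives $4n_fh^2\int_q|\Psi|^2\le m_\pi^2$. The condensate $\langle\bar QQ\rangle=-4n_f\int_qU$ therefore satisfies
\be\label{result2}
h\,|\langle\bar QQ\rangle|\le\frac{m_\pi^2\,|v|}{1-\varrho}.
\ee

This is our main result. \emph{If $n_f>9n_\pi/5$, every solution satisfying 1)--3) obeys Eqs.~(\ref{result1}) and (\ref{result2}). In particular, $v=0$ implies $B=0$, for every coupling and every cutoff. This includes a color-triplet quark doublet.}

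Several comments follow.
\begin{itemize}
\item The full nonlinear equation has been treated. Solutions with large $B$ that are disconnected from the symmetric one are excluded, and so, in case 3a), are solutions with nodes.

\item Equation (\ref{Aeq}) was never used. The result holds for $A=1$, as in Refs.~\cite{HX,Hung}, and for a self-consistent $A$, as in Ref.~\cite{MHK}.

\item For $v\ne0$, the mean of $|B|$ with weight $|U|$ is at most ten times the tree-level value $h|v|$. Scalar exchange can amplify the mass supplied by the VEV only by a bounded factor.

\item The case $D_\sigma=0$, $v=0$ is the bootstrap equation of Refs.~\cite{Hou,MHK}. It has no solution with $B\ne0$ once the Goldstone propagator contains the quark loop. Only $K_\pi\geq0$ entered Eq.~(\ref{screen}), so this includes Goldstone bosons with no bare kinetic term.

\item The Abelian model of Ref.~\cite{BH}, with equal couplings and equal self-energies, has $n_f=2$ and $n_\pi=1$. Again $\varrho=9/10$. Its symmetry-breaking solution does not survive when the term $V\!\cdot\!V'$ is restored in Eq.~(\ref{Deq}), under assumptions 1)--3).

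\item Symmetry breaking through the VEV itself is not excluded. The quark loop can turn the scalar mass squared negative, as in Refs.~\cite{BHL,KSTY}. For $m_\pi=0$, Eq.~(\ref{Ka}) shows that this happens at every $h>0$. That instability belongs to the elementary field and is unrelated to the critical coupling of the ladder.
\end{itemize}

\subsection{Proof of the inequalities}

Both sides of Eqs.~(\ref{main})--(\ref{mono}) scale in the same way when the measure is rescaled. In this subsection we therefore integrate with $d^4q$. We may assume $E[u]<\infty$. Set $a=1.005$.

\emph{Step 1: a bound on a Bessel function.} Let $\omega(z)=2J_1(z)/z$, which is the average of $\cos(z\cos\vartheta)$ over the three-sphere. We claim that
\be\label{bessel}
1-\omega(z)\ge\frac1{a+8/z^2}\qquad(z>0).
\ee
Averaging $\cos t\le1-t^2/2+t^4/24$ gives $\omega\le1-z^2/8+z^4/192$. For $z\le4$ it follows that
\be
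(1-\omega)\Big(1+\frac8{z^2}\Big)\ge1+\frac{z^2(16-z^2)}{192}\ge1 .
\ee
For $z\ge4$ we use Sonine's classical argument. The function $F=\sqrt z\,J_1$ obeys $F''+(1-3/4z^2)F=0$. Thus $F'^2+(1-3/4z^2)F^2$ increases, and its limit is $2/\pi$. Hence $F^2\le(2/\pi)(64/61)$, and $\omega\le1.64\,s^3$ with $s=z^{-1/2}\le1/2$. Equation (\ref{bessel}) is equivalent to $\omega(a+8s^4)\le0.005+8s^4$. The left side is at most $1.65s^3+1.64s^4$. The claim follows because the maximum of $1.65s^3-6.36s^4$ is less than $0.0031$.

\emph{Step 2: reduction to one variable.} Let $\hat\Psi(y)$ be the unitary Fourier transform of $\Psi$. The function $|\hat\Psi|^2$ is radial, so Plancherel's theorem and Eq.~(\ref{bessel}) give
\begin{align}
W(k)&=2\int d^4y\,|\hat\Psi|^2\,\big[1-\omega(|k||y|)\big]\nonumber\\
&\ge2\int d^4y\,\frac{|\hat\Psi|^2}{a+8/(k^2y^2)}\equiv\frac1{\cD(k^2)} .
\end{align}
Let $\Delta$ be the Laplacian in $q$. By the Cauchy-Schwarz inequality,
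\be\label{var}
\cD(x)=\min_\eta\frac{a\|\eta\|^2+(8/x)\langle\eta,(-\Delta)^{-1}\eta\rangle}{2\langle\eta,\Psi\rangle^2},
\ee
with the minimum attained at $\hat\eta=\hat\Psi/(a+8/xy^2)$. So $\cD$ is a minimum of affine functions of $1/x$ with non-negative coefficients. It is therefore concave in $1/x$, and
\be\label{slope}
0\le-\cD'(x)\le\cD(x)/x .
\ee
In four dimensions the angular average of $1/(p-q)^2$ is $1/\max(p^2,q^2)$. By Jensen's inequality, the angular average of $\cD((p-q)^2)$ is at most $\cD(\max(p^2,q^2))$.

Define the following integrals over the ball $q^2<x$:
\begin{gather}
Y(x)=\!\int\! u,\quad M(x)=\!\int\!|\Psi|^2,\quad E(x)=\!\int\!\frac{u^2}{|\Psi|^2},\nonumber\\
\Omega(x)=\int1=\pi^2x^2/2 .
\end{gather}
We have shown that
\be\label{onedim}
I[u]\le\int_0^\infty\cD(x)\,d\big(Y^2\big).
\ee

\emph{Step 3: Hardy's inequality.} Put $P=Y^2/M$, with $P=0$ where $M=0$. The Cauchy-Schwarz inequality gives $P(x)\le E(x)$, and $P$ is continuous. With $b=u/|\Psi|^2$ we have $dY=b\,dM$ and $dE=b^2dM$. Where $M>0$,
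\be
\frac{d(Y^2)}M+dP=4\,dE-\Big(2b-\frac YM\Big)^2dM\le4\,dE .
\ee
Integration gives Hardy's inequality \cite{HLP} with a boundary term,
\be\label{hardy}
\int_{x_0}^\infty\frac{d(Y^2)}M\le4\,\big(E[u]-E(x_0)\big)+P(x_0).
\ee
For $x_0=0$ the right side is $4E[u]$.

\emph{Step 4: a trial function.} Restrict $(-\Delta)^{-1}$ to functions of angular momentum $\ell$ supported in a ball of radius $R$. This operator is compact and positive. For an eigenfunction with eigenvalue $\kappa^{-2}$, the potential $\varphi$ is proportional to $J_{\ell+1}(\kappa r)/r$ inside the ball and to $r^{-\ell-2}$ outside. Matching requires $(r^{\ell+2}\varphi)'=0$ at $r=R$, that is, $J_\ell(\kappa R)=0$. The norm of the operator is thus $R^2/z_\ell^2$, where $z_0=2.4048\ldots$ and $z_1=3.8317\ldots$ are the first positive zeros of $J_0$ and $J_1$. Numerically,
\be\label{zeros}
8/z_0^2<1.384,\qquad 8/z_1^2<0.545 .
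\ee

In Eq.~(\ref{var}), choose $\eta=\Psi$ for $q^2<x$ and $\eta=0$ elsewhere. Write $M=M_V+M_U$ for the contributions of $V$ and $U$. The components of $V$ have $\ell=1$, while $U$ has $\ell=0$. Hence
\be\label{trial}
\cD(x)\le\frac{aM+0.545\,M_V+G}{2M^2},
\ee
where $G$ is the contribution of $U$ to $(8/x)\langle\eta,(-\Delta)^{-1}\eta\rangle$. Since $G\le1.384M_U$,
\be\label{crude}
\cD(x)\le1.2/M(x).
\ee

If $U=0$, Eq.~(\ref{trial}) gives $\cD\le0.775/M$. Together with Eqs.~(\ref{onedim}) and (\ref{hardy}), this proves Eq.~(\ref{lin}).

Under the hypotheses of Eq.~(\ref{mono}), $dM=\pi^2x|\Psi|^2dx$ shows that $M$ is convex on $[0,\Lambda^2]$. Thus $M(x)\le xM(\Lambda^2)/\Lambda^2$. The choice $\eta=\Psi$ now gives, for $x\le\Lambda^2$,
\be
\cD(x)\le\frac{a+0.545\,\Lambda^2/x}{2M(\Lambda^2)}
\le\frac a{2M(\Lambda^2)}+\frac{0.545}{2M(x)} .
\ee
By $P\le E$ and Eq.~(\ref{hardy}), $I[u]\le(a/2+1.09)E[u]$. This proves Eq.~(\ref{mono}).

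\emph{Step 5: the nonlinear case.} Now let $u=U$. Equation (\ref{crude}) alone would give the constant $4.8$, which is too large for three colors. The extra information is that $U^2\le|\Psi|^2$, so
\be\label{vol}
P(x)\le E(x)\le\Omega(x).
\ee
We use it to show that $G$ can be large only at low momenta.

The kernel of $(-\Delta)^{-1}$ is $1/[4\pi^2(p-q)^2]$. Averaging over angles and integrating by parts gives
\be
G=\frac2{\pi^2x}\int_0^\infty\frac{dt}{t^2}\,Y\big(\min(t,x)\big)^2 .
\ee
The factor $Y(\min(t,x))^2$ is at most $Y(x)^2$. By Cauchy-Schwarz it is also at most $M_U(x)\,\Omega(t)$. Using $\int_0^\infty\min(c_1,c_2/t^2)\,dt=2\sqrt{c_1c_2}$, we find
\be
G\le2\sqrt{M_UY^2/\Omega}\le0.545\,M_U+1.835\,Y^2/\Omega ,
\ee
with all quantities evaluated at $x$. In terms of $\xi=P/\Omega$, Eq.~(\ref{trial}) becomes $\cD\le(1.55+1.835\,\xi)/2M$. In particular,
\be\label{fine}
\cD(x)\le0.9/M(x)\quad\text{whenever}\quad\xi(x)\le e^{-2}.
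\ee

If $\xi\le e^{-2}$ everywhere, Eq.~(\ref{main}) follows at once from Eqs.~(\ref{onedim}), (\ref{hardy}) and (\ref{fine}). Otherwise, let $x_0$ be the supremum of the points where $\xi>e^{-2}$. It is finite because $\xi\le E[U]/\Omega$. By continuity $\xi(x_0)=e^{-2}$. Writing $E_0=E(x_0)$, we have
\be\label{x0}
\Omega(x_0)=e^2P(x_0)\le e^2E_0 .
\ee
Above $x_0$, Eqs.~(\ref{hardy}) and (\ref{fine}) give
\be\label{outer}
\int_{x_0}^\infty\cD\,d(Y^2)\le3.6\,\big(E[U]-E_0\big)+0.9\,E_0 .
\ee
Below $x_0$, Eqs.~(\ref{crude}) and (\ref{vol}) give $\cD Y^2\le1.2\min(\Omega,E_0)$, which vanishes as $x\to0$. At $x_0$ itself, Eq.~(\ref{fine}) gives $\cD Y^2\le0.9E_0$. Integrate by parts, and use Eqs.~(\ref{slope}) and (\ref{x0}) with $dx/x=d\Omega/2\Omega$:
\begin{align}
\int_0^{x_0}\cD\,d(Y^2)&\le0.9\,E_0+\int_0^{x_0}\cD Y^2\,\frac{dx}x\nonumber\\
&\le0.9\,E_0+0.6\int_0^{e^2E_0}\!\!\min\Big(1,\frac{E_0}\Omega\Big)d\Omega\nonumber\\
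&=2.7\,E_0 .\label{inner}
\end{align}
The sum of Eqs.~(\ref{outer}) and (\ref{inner}) is $3.6\,E[U]$. This completes the proof of Eq.~(\ref{main}).

\emph{How far the constants can be lowered.} Neither Eq.~(\ref{main}) nor Eq.~(\ref{lin}) holds with a constant below 2. Take $U=0$ and $f=1/q^2$ on $1<|q|<R$, with $f=0$ elsewhere. Then $M=\pi^2\ln x$ in this range.

The region $|q|<2|k|$ contributes at most $M(9k^2)+M(4k^2)+O(1)$ to $W(k)$, because the cross term is bounded by scaling. The region $|q|>2|k|$ contributes $O(1)$. This follows from $|\nabla V|\le{\rm const}/|q|^3$ away from the two edges, and from the bound on $f$ near them. Hence $W(p-q)\le2[M(\max(p^2,q^2))+c]$, with $c>0$ independent of $R$.

For $u=f^2(M+c)^{-1/2}$, direct integration gives $E[u]=\ln M(R^2)+O(1)$ and $I[u]\ge2\ln M(R^2)-O(1)$. Letting $R\to\infty$ proves the statement for Eq.~(\ref{lin}). For Eq.~(\ref{main}), first set $U=\epsilon u$ and let $\epsilon\to0$ using Fatou's lemma.

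\section{Renormalization group and vertex corrections}

In Refs.~\cite{HX,Hung} the condensation scale is identified with the scale at which the running Yukawa coupling becomes supercritical. Our result holds for arbitrarily large bare $h$, so it includes a coupling that diverges at the cutoff. The one-loop running illustrates why such growth does not help. This paragraph is an interpretation and is not used in any proof. For $N_c$ colors, with other couplings neglected,
\be
16\pi^2\frac{dg_{t'}}{d\ln\mu}=g_{t'}\Big[\tfrac32(g_{t'}^2-g_{b'}^2)+N_c(g_{t'}^2+g_{b'}^2)\Big].
\ee
The first term combines the vertex and fermion wave function corrections, and it vanishes for a degenerate doublet. The entire one-loop running thus comes from the quark loop in the scalar propagator, which the ladder equation omits. It gives $\alpha(\mu)=\pi/[N_c\ln(\Lambda_L/\mu)]$, where $\Lambda_L$ is the Landau pole. For three colors, $\alpha$ exceeds $\pi/2$ only within a factor $e^{2/3}$ of $\Lambda_L$. The ladder solution instead assumes a supercritical coupling at all momenta below the cutoff.

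The cancellation in the first term suggests dressing the vertex together with the propagator. Our result extends to a class of such dressings. In every loop, replace $h^2$ by $h^2\zeta(p^2)\zeta(q^2)$, where $p$ and $q$ are the two fermion momenta at a vertex. The function $\zeta>0$ is arbitrary and may depend on the solution. The choice $\zeta=A$ is the vertex ansatz of Ref.~\cite{BDC}. Define
\be
\tilde\Psi=\zeta\Psi,\qquad\tilde B=B/\zeta .
\ee
Then $\tilde U=\tilde B|\tilde\Psi|^2$, and at $v=0$ the new variables obey Eqs.~(\ref{Beq}) and (\ref{Deq}) exactly. If they satisfy 1)--3) and $\varrho<1$, then $B=0$.

\section{The fourth generation leptons and the scalar sector}

References \cite{HX,Hung} also predict a lepton condensate. If the leptons have the same coupling and propagator as the quarks, then $n_f=8$, $\varrho=27/40$, and the main result applies. A lepton doublet alone has $n_f=2$ and $\varrho=27/10$. To cover it in the same way we would need a constant below $4/3$ in Eq.~(\ref{main}), which we have shown to be impossible. We obtain two partial results instead.

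First, let the couplings $h_Q$ and $h_L$ be independent, with both loops included and $v=0$. Assume 1)--3) for both doublets. We already know that $B_Q=0$. Suppose that the dressed couplings satisfy
\be\label{ratio}
h_L|\Psi_L(q)|\le\sqrt2\,h_Q|\Psi_Q(q)|\quad\text{for all }q .
\ee
In the approximation $A=1$, this follows from $g_L\le\sqrt2\,g_Q$, which holds for the lepton and quark masses of 350 and 450 GeV used in Ref.~\cite{Hung}.

Let $W_Q$ and $W_L$ be formed from $h_Q(V_Q,0)$ and $h_L(V_L,|U_L|)$. Put $u=h_L|U_L|$ and $E_L=\int_qB_LU_L$. The steps leading to Eq.~(\ref{rho}) give
\be
E_L\le3\int_p\!\int_q\frac{u(p)\,u(q)}{(12W_Q+4W_L)(p-q)} .
\ee
Use $1/(X+Z)\le4/(9X)+1/(9Z)$ for positive $X$ and $Z$. Apply Eqs.~(\ref{lin}) and (\ref{ratio}) to the quark term, and Eq.~(\ref{main}) to the lepton term. The result is
\be
E_L\le\Big(\frac{6.2}9+\frac{3.6}{12}\Big)E_L=\frac{89}{90}\,E_L .
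\ee
Hence $B_L=0$, and neither doublet condenses.

Second, for an arbitrary ratio of couplings, consider Eq.~(\ref{Beq}) linearized about a symmetric solution with $v=0$ and $m_\sigma=m_\pi$. Then $D_\sigma=D_\pi=D$, and for each doublet
\be\label{linear}
\delta B(p^2)=2h^2\int_qD(p-q)\,|\Psi(q)|^2\,\delta B(q^2).
\ee
A critical coupling is one at which the operator on the right, acting in $L^2(|\Psi|^2d^4q)$, reaches the eigenvalue one. Put $u=|\Psi|^2|\delta B|$. By Eqs.~(\ref{screen}) and (\ref{lin}), the norm of this operator is at most $3.1/n_f$ for any cutoff.

Now take a sharp cutoff and suppose that $A>0$ is non-increasing below it. This is true for $A=1$, and whenever $1/A=\int d\rho(s)\,p^2/(p^2+s)$ with a positive spectral measure $\rho$. Equation (\ref{mono}) then lowers the bound to $1.6/n_f$. For the leptons this is $0.8$, so Eq.~(\ref{linear}) has no nontrivial solution at any coupling. For the quarks, the bound remains below one even with the doubled coefficient of Ref.~\cite{Hung}.

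These results bear on the proposed spectrum of one elementary and two composite Higgs doublets \cite{HX,Hung}. The composite doublets were associated with quark and lepton condensates formed before the elementary field acquires a VEV. The quark condensate does not form, and under Eq.~(\ref{ratio}) neither does the lepton condensate. Our bounds do not exclude massive bound states.

\section{Epilog}

Once the exchanged scalars are screened by the quarks to which they couple, the Yukawa coupling drops out of the upper bound on the gap kernel. What remains is controlled by the ratio $n_\pi/n_f$, and three colors are enough to prevent condensation. The critical values $\alpha=\pi/2$, $g\simeq12$ and $g\simeq46$ are therefore consequences of leaving the scalar propagator unscreened. In the self-consistent equations, a heavy quark doublet obtains its mass only through the VEV of the scalar field.

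The proof concerns the truncated equations (\ref{Aeq})--(\ref{Deq}) and their extension by factorized vertices. It applies to every solution that meets the stated assumptions, and makes no claim about the existence of solutions. It does not cover general vertex corrections, gauge interactions, or unequal $t'$ and $b'$ couplings. For leptons that violate Eq.~(\ref{ratio}), we have only the conditional linear result. Effects beyond the truncation are accessible to lattice methods \cite{Bulava}. A proposal for condensation by scalar exchange between degenerate heavy quarks would have to rely on one of these omitted effects.

\end{document}
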